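\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The range of Dyson's law]{On the range of Dyson's law for the Betti numbers of moduli spaces of sheaves on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 14J60, 11F50, 11P55, 60F05}

\begin{abstract}
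We determine the limiting shape of the Betti numbers of the moduli space of semistable sheaves on $\mathbb P^2$ with rank $r$, $c_1=0$, and $c_2=n$. The result is uniform in the rank, provided that $n/r$ exceeds an absolute constant. Dyson's $\operatorname{sech}^2$ law, known for $r=1$, holds precisely when $n/r^3\to\infty$. For $n$ of order $r^3$ it is replaced by an explicit family of laws built from the Brownian excursion. For $n=o(r^3)$ the limit is the center of mass of the integrated super-Brownian excursion.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
Write $(a)_\infty:=\prod_{j\ge0}(1-aq^j)$. Andrews and Garvan \cite{AG} showed that the crank of partitions is generated by the case $k=1$ of the inverse theta function
\[
\sum_{m,n}M_k(m,n)\zeta^mq^n:=\frac{(q)_\infty^{2-k}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}.
\]
Dyson \cite{Dy} predicted the limiting shape of its coefficients. Bringmann and Dousse \cite{BD} proved his conjecture by showing that, for fixed $k$ and $|m|\le\frac{\log n}{6\beta}$,
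\begin{equation}\label{dyson}
M_k(m,n)\sim\frac\beta4\operatorname{sech}^2\Big(\frac{\beta m}2\Big)\sum_jM_k(j,n),\qquad\beta=\pi\sqrt{\frac k{6n}}.
\end{equation}
For the crank, convergence in distribution is due to Diaconis, Janson, and Rhoades \cite{DJR}, and the exact range of $m$ is given in \cite{Zh}.

By G\"ottsche's formula \cite{Go}, the $M_3(m,n)$ are the Betti numbers of the moduli space of rank one sheaves on $\mathbb P^2$ with $c_2=n$. This was one of the motivations of \cite{BD}, and K3 surfaces were then treated in \cite{MZ}. In higher rank the generating functions are the Vafa--Witten partition functions of $\mathbb P^2$, which are no longer Jacobi forms. They were computed by Yoshioka \cite{Yo} in rank two and by Manschot \cite{Ma}, building on Mozgovoy \cite{Mo}, in general. There are exact formulas for the Euler numbers in ranks two and three \cite{BM,BN}; see \cite{Mi} for recent progress on mock modularity. Each Betti number of fixed degree stabilizes as $c_2\to\infty$ \cite{CW}. To our knowledge, however, the limiting shape on $\mathbb P^2$ has not been determined in the literature for any rank $r\ge2$. In this paper we find it for all ranks at once.

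Let $\mathcal M_{r,n}$ be the moduli space of Gieseker semistable sheaves on $\mathbb P^2$ with rank $r$, $c_1=0$, and $c_2=n$, and put $\Delta:=n/r$. For $\Delta\ge1$ this is an irreducible projective variety of dimension
\[
d:=2rn-r^2+1
\]
(see \cite{LP}). Let $b_j$ be its intersection Betti numbers. If $\gcd(r,n)=1$, then $\mathcal M_{r,n}$ is smooth and these are the ordinary Betti numbers. Let $J$ be the random variable that takes the value $m\in\frac12\Z$ with probability $b_{d+2m}/\sum_jb_j$.

To describe the limit laws, let $\mathbf e$ be the normalized Brownian excursion. For $\lambda\ge0$ let $Z_\lambda$ have the characteristic function
\begin{equation}\label{law}
\varphi_\lambda(\theta):=\frac{\theta}{\sinh\theta}\;\E\exp\bigg(-\lambda\int_0^\infty\sum_I\Big(\theta|I|\coth\big(\theta|I|\big)-1\Big)dh\bigg),
\end{equation}
where $I$ runs through the connected components of $\{\mathbf e>h\}$. The density of $Z_0$ is Dyson's $\frac\pi4\operatorname{sech}^2(\frac{\pi x}2)$. Let $\mathcal S$ be the center of mass of the one-dimensional integrated super-Brownian excursion. By \cite{CJ}, conditionally on $\mathbf e$ it is a centered Gaussian with variance $4\iint_{x<x'}\min_{[x,x']}\mathbf e=2\int_0^\infty\sum_I|I|^2dh$.

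\begin{theorem}\label{main}
There is an absolute constant $\Delta_0$ with the following property. Let $(r,n)$ run through any sequence with $\Delta\ge\Delta_0$ and $d\to\infty$, and assume that
\[
\frac{3r}{\sqrt\pi\,d^{1/4}}\longrightarrow\lambda\in[0,\infty].
\]
\begin{enumerate}
\item If $\lambda<\infty$, then $J/\sqrt d\to Z_\lambda$.
\item If $\lambda=\infty$, then $J/(c(\Delta)r^{5/4})\to\mathcal S$. Here $c$ is a fixed positive continuous function with $c(\Delta)\sim\pi^{-1/4}(2\Delta)^{3/8}$ as $\Delta\to\infty$.
\end{enumerate}
The convergence holds in distribution and for all moments.
\end{theorem}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.] The cases $\lambda=0$, $0<\lambda<\infty$, and $\lambda=\infty$ correspond to $n/r^3\to\infty$, $n\asymp r^3$, and $n/r^3\to0$. The first includes every fixed rank. The last includes the multiples of a fixed Chern character.
\item[2.] As $\Delta\to\infty$ we obtain $\E J^2\sim d/3+rd^{3/4}/\sqrt8$, uniformly in $r$.
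\item[3.] The area under $\mathbf e$ is known to govern the Betti numbers of certain noncompact quiver moduli \cite{Re,HR}.
\end{enumerate}
\end{remarks*}

The theorem gives the exact range of ranks in which \eqref{dyson} survives.

\begin{corollary}\label{cor}
Let $\Delta\ge\Delta_0$, $d\to\infty$, and $\beta:=\pi/\sqrt d$. The formula
\[
b_{d+2m}\sim\frac\beta4\operatorname{sech}^2\Big(\frac{\beta m}2\Big)\sum_jb_j\qquad(d+2m\text{ even})
\]
holds uniformly for $\beta m$ in compact subsets of $\R\setminus\{0\}$ if and only if $n/r^3\to\infty$.
\end{corollary}

Both statements follow from a single formula for the moments.

\begin{theorem}\label{moments}
There are positive continuous functions $t_0$ and $\kappa$ of $\Delta\ge\Delta_0$, with $t_0\sim\pi/\sqrt{2\Delta}$ and $\kappa\to1$ as $\Delta\to\infty$, such that for fixed $g$ we have, as $d\to\infty$,
\[
\E J^{2g}\sim\kappa^g\Big(\frac{\pi r}{t_0}\Big)^{2g}\,\E Z_\lambda^{2g},\qquad\lambda=\frac3\pi\sqrt{rt_0},
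\]
uniformly for $r\ge1$ and $\Delta\ge\Delta_0$.
\end{theorem}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.] We do not treat $c_1\ne0$ or small $\Delta$. Since we work with moments, we also obtain no asymptotic for a single $b_{d+2m}$ with $m=o(\sqrt d)$. For $r=1$, the result of \cite{BD} is more precise.
\item[2.] The proof sums over all ranks and turns the generating function into a Riemann--Hilbert problem whose main jump is a quantum dilogarithm. The general idea of encoding wall-crossing in such problems goes back to \cite{GMN}. The shape changes because, near $q=e^{-t}=1$, the sum over ranks has a branch point at distance about $t$ from the singularity of the dilogarithm. Coefficients with $r=o(1/t)$ cannot tell the two points apart.
\end{enumerate}
\end{remarks*}

In Section 2 we recall the generating functions and solve the model equation that produces $Z_\lambda$. Section 3 sets up the Riemann--Hilbert problem, and Section 4 solves it near and away from $q=1$. In Section 5 we apply Wright's version of the Circle Method, as in \cite{BD}.

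\section{Preliminaries}
\subsection{The generating functions}
Throughout, $q=e^{-t}$ with $\re t>0$, $y=e^{tu/2}$, and $[x]:=e^{\pi ix}-e^{-\pi ix}$. Set $\eta:=q^{1/24}(q)_\infty$ and
\begin{gather*}
\vartheta(x):=2q^{\frac18}\sinh\Big(\frac{tx}2\Big)(q)_\infty(qe^{tx})_\infty(qe^{-tx})_\infty,\qquad
\Theta(v):=\frac1\eta\sum_{b\in\Z}q^{\frac{b^2}2}e^{tbv},\\
H_k:=\frac{\eta^{2k-3}}{\vartheta(u)^2\cdots\vartheta((k-1)u)^2\,\vartheta(ku)},\qquad
\Theta_k(v):=\prod_{j=1}^k\Theta\Big(v+\Big(j-\frac{k+1}2\Big)u\Big).
\end{gather*}
With $q_1:=e^{-4\pi^2/t}$, the classical transformation laws read
\begin{equation}\label{modular}
\begin{gathered}
\eta=\sqrt{\frac{2\pi}t}\,q_1^{\frac1{24}}\prod_{j\ge1}(1-q_1^j),\qquad
\eta\,\Theta(v)=\sqrt{\frac{2\pi}t}\,e^{\frac{tv^2}2}\sum_{b\in\Z}q_1^{\frac{b^2}2}e^{2\pi ibv},\\
\vartheta(x)=\frac{t\eta^3}{2\pi i}[x]e^{\frac{tx^2}2}N(x),\qquad
N(x):=\prod_{j\ge1}\frac{(1-q_1^je^{2\pi ix})(1-q_1^je^{-2\pi ix})}{(1-q_1^j)^2}.
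\end{gathered}
\end{equation}

Let $\mathcal P_{r,n}(y)$ be the virtual Poincar\'e function of the stack of slope semistable sheaves with invariants $(r,0,n)$, normalized so that the affine line has value $y^2$. Put $A_r:=\sum_ny^{r^2-2rn}\mathcal P_{r,n}(y)q^{n-r/8}$. We need two results from geometry. The first is
\begin{equation}\label{manschot}
A_r\Theta_r(v)=\sum_{\substack{r_1+\dots+r_\ell=r\\b_1,\dots,b_\ell\in\Z}}
\frac{y^{\sum_{j<i}r_ir_j(b_i-b_j)}\prod_{i=1}^\ell H_{r_i}q^{r_ib_i^2/2}e^{tr_ib_iv}}{\prod_{i=2}^\ell\big(1-y^{2(r_{i-1}+r_i)}q^{b_{i-1}-b_i}\big)},
\end{equation}
where $\ell,r_i\ge1$. This is the case $a=0$ of \cite[Proposition 4.1]{Ma}, combined with the blow-up formula stated there, multiplied by $q^{b^2/(2r)}e^{tbv}$ and summed over $b=\sum r_ib_i$.

For the second, let $\Omega_{r,n}(y):=\sum_jb_jy^{j-d}$, with the usual convention that $\Omega_{r,n}=0$ if there is no stable sheaf. By \cite[Theorem 1.1]{MM} and the Harder--Narasimhan filtration,
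\begin{equation}\label{MM}
\log\Big(1+\sum_{r\ge1}A_rq^{\frac r8}X^r\Big)=\sum_{r,k\ge1}\sum_{n\ge0}\frac{(-1)^{r(k+1)}}k\,\frac{\Omega_{r,n}(y^k)}{y^k-y^{-k}}X^{kr}q^{kn}.
\end{equation}
By \eqref{manschot}, the left side is invariant under $(y,X)\mapsto(-y,-X)$. Hence $b_j=0$ for odd $j$.

Write $X=e^s$. Our main object is
\[
U=\sum_{g\ge0}U_gu^{2g}:=-3u\,\partial_s\log G,\qquad G:=1+\sum_{r\ge1}A_re^{-\frac{\pi^2r}{2t}}X^r.
\]
With the signs from \eqref{MM}, define $\nu_g(r,n)$ by
\begin{equation}\label{nu}
\sum_{g\ge0}\nu_g(r,n)\hbar^{2g}=\sum_{k\mid\gcd(r,n)}\pm\frac{\hbar\,\Omega_{r/k,n/k}(e^{k\hbar/2})}{2k\sinh(k\hbar/2)}.
\end{equation}
Then \eqref{MM} says that
\begin{equation}\label{nuU}
F_{g,r}(t):=\sum_n\nu_g(r,n)q^{n-\frac r8}=-\frac{t^{1-2g}}{3r}e^{\frac{\pi^2r}{2t}}\operatorname{coeff}_{X^r}U_g.
\end{equation}

\subsection{The star product}
We use variables $s,a,v$ and set $w:=a-v$. Let $D$ be the vector field with $Ds=0$, $Dv=1$, $Da=-2$, so that $Dw=-3$. The associative Moyal product
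\[
\phi\star\phi':=\phi\,\exp\Big(\frac u2\big(\overleftarrow{\partial_s}\overrightarrow D-\overleftarrow D\overrightarrow{\partial_s}\big)\Big)\phi'
\]
acts on power series in $X$ by
\begin{equation}\label{star}
X^k\phi(a,v)\star X^l\phi'(a,v)=X^{k+l}\phi\Big(a+lu,v-\frac{lu}2\Big)\phi'\Big(a-ku,v+\frac{ku}2\Big).
\end{equation}
The element $w+3v$ is central. We write $f_\star(\Pi)$ for a function of $\Pi$ formed with this product. The next lemma is standard Weyl calculus.

\begin{lemma}\label{subst}
\begin{enumerate}
\item The difference $f_\star(\Pi)-f(\Pi)$ is a sum over $h\ge1$ of universal finite linear combinations of terms
\[
u^{2h}f^{(m)}(\Pi)\prod_{i=1}^m\partial_s^{\alpha_i}D^{\alpha_i'}\Pi,\qquad\alpha_i+\alpha_i'\ge1,\quad\sum\alpha_i=\sum\alpha_i'=2h.
\]
\item Let $\Phi$ be conjugation by a series $1+O(X)$, and write $\Phi(s)=s+\sigma$, $\Phi(w)=w+\omega$. Then $\Phi(\phi)$ equals $\phi(s+\sigma,w+\omega,v-\omega/3)$ plus a similar sum. Its terms are $u^{2h}$ times a derivative of $\phi$ at that point, times derivatives of $\sigma$ and $\omega$ in which $\partial_s$ occurs at most $2h$ times in total.
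\end{enumerate}
\end{lemma}
\begin{proof}
At each order in $u$ and $X$, both sides are differential operators applied to $f$ or $\phi$, so we may take these to be polynomials. A monomial in $s,w,v$ is the symmetrized star product of its factors, and $\Phi$ preserves star products. In a symmetrized product the odd powers of $u$ cancel, and each power of $u$ carries one $\partial_s$ and one $D$. The undifferentiated factors combine to a derivative of the polynomial.
\end{proof}

\subsection{The limit laws and a model equation}
Put
\[
\Psi(x):=x\coth x-1=\sum_{k\ge1}\frac{2x^2}{x^2+\pi^2k^2}.
\]
Each summand is the exponent of a compound Poisson law, so \eqref{law} is a characteristic function. It is analytic at $0$, because $\int\sum_I|I|^2dh\le\max\mathbf e$ has all exponential moments. Thus $Z_\lambda$, and likewise $\mathcal S$, is determined by its moments. Let
\[
\mu_g(\lambda):=\E Z_\lambda^{2g}/(2g)!.
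\]
Expanding $\varphi_\lambda(ix)$ shows that $\mu_g$ is a polynomial of degree $g$ with nonnegative coefficients, that $\mu_g(0)>0$, and that its leading coefficient is $\E\mathcal S^{2g}/(3^g(2g)!)$.

In the rest of this subsection $z=1-s$, $\partial=d/ds$, and all series are formal in $\ve^2$. Define $Y=\sqrt z+O(\ve^2)$ and $\cY$ by
\begin{equation}\label{Y}
Y^2+2\Psi\Big(\frac{\ve\partial}2\Big)Y=z,\qquad\cY=\sum_{g\ge0}\cY_g\ve^{2g}:=\frac{\ve\partial/2}{\sinh(\ve\partial/2)}Y.
\end{equation}

\begin{lemma}\label{excursion}
For $g\ge1$ and $z>0$ we have
\[
\cY_g=-\frac{(-1/4)^g}{2\sqrt\pi}\int_0^\infty e^{-z\ell}\mu_g\big(\sqrt{8\ell}\big)\ell^{2g-\frac32}d\ell.
\]
In particular, $\cY_g$ is a linear combination of the powers $(\sqrt z)^{1-4g-j}$ with $0\le j\le g$.
\end{lemma}
\begin{proof}
Let $\mathbf n$ be It\^o's measure on positive excursions, under which the length $\ell$ has density $(8\pi\ell^3)^{-1/2}$. Let $\mathcal L_h$ be the local time at level $h$. Then $\mathbf n(1-e^{-x\mathcal L_h})=x/(1+2hx)$, and given $\mathcal L_h$ the excursions above $h$ form a Poisson process of intensity $\mathcal L_h\mathbf n$ (see \cite[Chapter XII]{RY}).

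For $\ve>0$ put $\mathcal A:=z\ell+\sqrt8\int\sum_I\Psi(\ve|I|/2)dh$ and $x:=\mathbf n(1-e^{-\mathcal A})$. Let $\mathcal A_h$ be the sum of $\mathcal A$ over the excursions above $h$. Then
\[
\mathbf n\big(1-e^{-\mathcal A_h}\big)=\frac x{1+2hx},\qquad-\partial_h\mathcal A_h=z\mathcal L_h+\sqrt8\sum_I\Psi\Big(\frac{\ve|I|}2\Big).
\]
Differentiate the first identity in $h$ and apply the Palm formula. Since $\mathbf n(\mathcal L_he^{-x\mathcal L_h})=(1+2hx)^{-2}$, we get
\[
2x^2=z+\sqrt8\,\mathbf n\big(\Psi(\ve\ell/2)e^{-\mathcal A}\big).
\]
As $\partial^{2k}x=-\mathbf n(\ell^{2k}e^{-\mathcal A})$ for $k\ge1$, the asymptotic expansion of $\sqrt2\,x$ in $\ve$ is $Y$. By Brownian scaling, $\cY$ is therefore the expansion of
\[
\frac1{2\sqrt\pi}\int_0^\infty\Big(1-e^{-z\ell}\varphi_{\sqrt{8\ell}}\big(\ve\ell/2\big)\Big)\ell^{-\frac32}d\ell.\qedhere
\]
\end{proof}

For the next lemma we use the Moyal product in two variables $s,x$ with $s\star x-x\star s=i\ve$. Write $\langle\phi\rangle:=\frac1{2\pi}\int_\R\phi\,dx$, where $\log x^2$ is first subtracted from a logarithmic leading term. Put $\mathfrak f(p):=\frac{\ve\partial_p/2}{\sinh(\ve\partial_p/2)}\log p$.

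\begin{lemma}\label{model}
For $z>1$, the series $Q:=2-s-2\cY=(\sqrt z-1)^2+O(\ve^2)$ satisfies
\[
Q+s+2\big\langle\mathfrak f_\star(x^2+Q)\big\rangle=0.
\]
\end{lemma}
\begin{proof}
We use a Darboux transformation that acts as a translation, in the spirit of \cite{VS}. Let $W:=Y-1$ and $T:=\frac{\ve\partial}2\coth\frac{\ve\partial}2$, so that $W^2+2TW+s=0$. Let $A_\pm:=W\pm ix$ and
\[
L_\pm:=A_\pm\star A_\mp=x^2+W^2\pm\ve W'.
\]
From $(\cY-1)(s\pm\frac\ve2)=TW\pm\frac\ve2W'$ we obtain
\begin{equation}\label{darboux}
x^2+Q\Big(s\pm\frac\ve2\Big)=L_\mp\mp\frac\ve2.
\end{equation}
If $\phi$ is the logarithm or a negative power, then
\[
A_+\star\phi_\star(L_-)+\phi_\star(L_-)\star A_-=\phi_\star(L_+)\star A_++A_-\star\phi_\star(L_+).
\]
Integration removes the $x$-derivatives and leaves
\[
(2W+\ve\partial)\langle\phi_\star(L_-)\rangle=(2W-\ve\partial)\langle\phi_\star(L_+)\rangle.
\]
For $\phi(p)=1/p$ the common value is $\langle A_+^{-1}+A_-^{-1}\rangle=1$. Indeed, apart from its leading term, $A_\pm^{-1}$ involves only the powers $(\sqrt z-1\pm ix)^{-k}$ with $k\ge2$, whose integrals vanish.

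Now take $\phi(p)=\mathfrak f(p-\frac\ve2)=\mathfrak f(p+\frac\ve2)-\ve/p$. By \eqref{darboux}, the series $\mathfrak r:=\langle\mathfrak f_\star(x^2+Q)\rangle$ satisfies
\[
(2W-\ve\partial)\,\mathfrak r\Big(s-\frac\ve2\Big)-(2W+\ve\partial)\,\mathfrak r\Big(s+\frac\ve2\Big)=\ve.
\]
So does $\cY-1$, by the derivative of the equation for $W$. The first nonzero coefficient of $\mathfrak r-\cY+1$ is therefore annihilated by $\sqrt z\,\partial$, and so is constant. But the coefficient of $\ve^0$ is zero, and that of $\ve^{2g}$ is $O(z^{1/2-2g})$ as $z\to\infty$ by Lemmas \ref{subst} and \ref{excursion}. Hence $\mathfrak r=\cY-1$.
\end{proof}

\section{A Riemann--Hilbert problem}
\subsection{Removing the poles}
We work near a point $v$ with $\Theta(v)\ne0$. For each power of $X$ we take $u\ne0$ sufficiently small. Put
\[
h_{k,b}(v):=e^{-\frac{\pi^2k}{2t}}H_kq^{\frac{kb^2}2}e^{tkbv}/\Theta_k(v),
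\]
and define $R=\sum_mR_m(a,v)X^m$ by $R_0=1$ and
\[
R_m(a,v):=\sum_{k=1}^m\sum_{b\in\Z}\frac{R_{m-k}\big(b+mu,v-\frac{ku}2\big)\,h_{k,b}\big(v+\frac{(m-k)u}2\big)}{1-e^{t(a-b-(m-k)u)}}.
\]
The coefficients have period $2\pi i/t$ in $a$. Unfolding the recursion and comparing with \eqref{manschot} gives, away from the poles,
\begin{equation}\label{limits}
R\to1\quad(\re(ta)\to+\infty),\qquad R\to G\quad(\re(ta)\to-\infty),
\end{equation}
with exponential convergence. Near the real axis, the only poles of $R_m$ are simple ones at $a=b+(m-k)u$ with $1\le k\le m$, and
\begin{equation}\label{res}
\operatorname*{Res}_{a=b+(m-k)u}R_m=-\frac1tR_{m-k}\Big(b+mu,v-\frac{ku}2\Big)h_{k,b}\Big(v+\frac{(m-k)u}2\Big).
\end{equation}

We now give two explicit solutions of \eqref{res} in the strip $|\im a|<2\pi\re(1/t)$, where $N$ has no zeros. With $[m]!:=[u][2u]\cdots[mu]$, set
\begin{gather*}
P:=X\,\frac{4\pi^2e^{-\pi^2/(2t)}}{t^2\eta^4\,\Theta(v)}\cdot\frac{e^{-tu^2/2-ta^2/2+tav}}{N(a)\sqrt{N(a-u)N(a+u)}},\qquad P_j:=e^{2\pi ija}P,\\
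B^\pm:=\sum_{m\ge0}P^{\star m}\star c_m^\pm(a),\qquad c_m^\pm(a):=\frac{e^{\pm\pi i(ma+m^2u)}}{[m]!\prod_{j=1}^m[a+ju]}.
\end{gather*}
We also need the quantum dilogarithm, for which Euler's identity gives
\[
E(P):=\exp_\star\bigg(-\sum_{k\ge1}\frac{P^{\star k}}{k[ku]}\bigg)=\sum_{m\ge0}\frac{e^{-\pi im(m-1)u/2}}{[m]!}(-P)^{\star m}.
\]

\begin{proposition}\label{RH}
The coefficients of $R^\pm:=R\star(B^\pm)^{-1}$ are holomorphic in the strip, and $R^+=R^-\star E(P)$. Moreover $B^-=E(P)\star B^+$ and
\begin{equation}\label{product}
\begin{aligned}
B^+&=E(P_1)\star E(P_2)\star\cdots&&(\im a>0),\\
B^-&=E(P_{-1})^{-1}\star E(P_{-2})^{-1}\star\cdots&&(\im a<0).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{star}, $P^{\star k}$ is the product of the values of $P$ at the points $(a-2ju,v+ju)$ with $j=\frac{1-k}2,\dots,\frac{k-1}2$. At $a=b$ the Gaussian factors give $q^{kb^2/2}e^{tkbv}e^{-tu^2(2k^3+k)/6}$. The factors $N$ give $N(u)^2\cdots N((k-1)u)^2N(ku)$. By \eqref{modular} it follows that
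\[
P^{\star k}(b,v)=(-1)^k\frac{2\pi i}t[k-1]!\,[k]!\,h_{k,b}(v)X^k.
\]
Directly from the definition,
\[
\operatorname*{Res}_{a=b-ku}c_m^\pm=\frac{(-1)^{k-1}e^{\pm\pi im(m-k)u}}{2\pi i\,[m]!\,[k-1]!\,[m-k]!}=\frac{(-1)^{k-1}c_{m-k}^\pm(b+ku)}{2\pi i\,[k-1]!\,[k]!}.
\]
Writing $P^{\star m}=P^{\star(m-k)}\star P^{\star k}$, we see that $B^\pm$ satisfy \eqref{res}.

By \eqref{star}, the solutions of \eqref{res} form a left module over the series with holomorphic coefficients. The lowest nonzero coefficient of any solution is holomorphic. By induction on the power of $X$, every solution is thus a holomorphic left multiple of $B^\pm$. This proves the first claim.

It suffices to prove $B^-=E(P)\star B^+$ with $P$ replaced by $X$, since both have the same commutation relations with functions of $a$. In that case the coefficients of $B^-\star(B^+)^{-1}$ are entire by the argument just given. They are also $1$-periodic and bounded, hence constant. As $\im a\to\infty$ we have $B^+\to1$ and $B^-\to E(X)$, which proves the identity. Finally, replacing $P$ by $P_1$ turns $B^-$ into $B^+$. Iterating the identity gives \eqref{product}.
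\end{proof}

\subsection{Integral equations}
From now on everything is expanded in powers of $u$. We assume that $t_0:=\re t$ is small and $|\im t|\le\pi$. Implied constants may depend on the order in $u$, but the required smallness of $t_0$ will not. We use two settings.
\begin{itemize}
\item[(I)] Here $|\im t|\le t_0/5$, $L:=t_0^{-1/2}$, and $v_0:=0$.
\item[(II)] Here $L:=t_0^2$, and we choose $v_0$ with $tv_0\in i[-\pi,\pi]$ and $|\eta\,\Theta(v_0)|\ge1$. This is possible by Parseval's identity.
\end{itemize}
We have $P=\exp_\star(p)$ for
\[
p:=s+\frac{uD/2}{\sinh(uD/2)}\log\frac PX=:s-\frac{tw^2}2-\frac{tu^2}8+\psi(w,v).
\]
In setting (I), \eqref{modular} shows that the coefficients of $\psi$ are $O(e^{-1/t_0})$ for $|\im a|\le7L$ and $|v|\le L$. Put $\cB^\pm\phi:=(B^\pm)^{-1}\star\phi\star B^\pm-\phi$.

\begin{lemma}\label{flow}
For $\phi\in\{s,w,p\}$ and $\im a\ne0$, $\cB^\pm\phi$ is a power series in $u^2$. For $|v-v_0|\le L/2$ its coefficients converge and satisfy the following bounds.

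In setting \textup{(I)}, those of $\cB^\pm\phi$ are $O(e^{-2L-t_0(\re a)^2/8})$ for $L\le\pm\im a\le6L$ and $\re s\le2+|a|/L$.

In setting \textup{(II)}, there are constants $K_g$ such that, for large fixed $K$, the coefficient of $u^{2g}$ in $\cB^-\phi$ is $O(t_0^{K-K_g}e^{-t_0(\re a)^2/8})$ for $L\le|\im a|\le6L$ and $|X|\le X_0:=t_0^K|\eta^3e^{\pi^2/(2t)}|$.
\end{lemma}
\begin{proof}
We have $E(P_j)=\exp_\star(-\mathcal H_j/u)$, where $\mathcal H_j:=\sum_kuP_j^{\star k}/(k[ku])$ is a series in $u^2$. By Proposition \ref{RH}, we obtain $\phi+\cB^\pm\phi$ by solving equations $\dot\phi=\pm u^{-1}(\mathcal H_j\star\phi-\phi\star\mathcal H_j)$ on successive unit time intervals. The operator on the right is a vector field plus a series in $u^2$ of differential operators. At each order this is a transport equation along the same vector field, with a source of lower order. We solve it along the flow. It therefore suffices to bound the sum over $j$ of the coefficients of $\mathcal H_j$ and their derivatives on a slightly larger domain, and to check that the flow stays there.

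In setting (I), these are bounded by $e^{-\pi|j|L-t_0(\re a)^2/4}$ times a polynomial in $|j|$, $L$, and $|a|$. Only $j\ne0$ occurs, so the sum and the total displacement are exponentially small.

In setting (II) we have $|\eta\,\Theta(v)|\ge\frac12$ for $|v-v_0|\le L$. The function $1/N$ and each derivative of $\log N$ are bounded by powers of $1/t_0$ for $|\im a|\le7L$. To see this we may assume $|\re a|\le\frac12$ and express $N$ through $\vartheta$. We then use the product for the logarithmic derivative, and for $1/N$ the Lerch sum \cite{AG}
\[
\frac{(q)_\infty^2}{(qe^{ta})_\infty(qe^{-ta})_\infty}=(1-e^{ta})\sum_{k\in\Z}\frac{(-1)^kq^{k(k+1)/2}}{1-e^{ta}q^k}.
\]
Thus the leading coefficient of $P_j$ is $O(t_0^{K-O(1)}e^{-\pi|j|L-t_0(\re a)^2/4})$. Derivatives, higher coefficients, and the sum over $j$ cost only powers of $1/t_0$ and $|a|$. For large $K$ the total displacement is $o(L)$.
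\end{proof}

Let $\Phi$ and $\Phi^\pm$ be conjugation by $R$ and $R^\pm$, and put
\[
\sigma:=\Phi(s)-s,\qquad\omega:=\Phi(w)-w,\qquad\omega^\pm:=\Phi^\pm(w)-w.
\]
Then $\Phi^\pm=\Phi+\Phi\cB^\pm$. Since $\omega=-3u(\partial_sR)\star R^{-1}$, \eqref{limits} gives $U=\omega(-\infty)$.

For a horizontal line $\Gamma$ and fixed $v$ define
\[
\cC_\Gamma\phi(w):=\frac1{2\pi i}\int_\Gamma\frac{t\,\phi(w')}{1-e^{t(w-w')}}dw'.
\]
Consider a function on the cylinder $\mathbb C/\frac{2\pi i}t\Z$ that is holomorphic apart from jumps across such lines, is bounded, and decays exponentially as $\re(tw)\to+\infty$. By Liouville's theorem it is the sum of the integrals $\cC_\Gamma$ of its jumps.

Let $\Sigma:=\{2L<|\im(w+v_0)|<5L\}$ and $\cC_\Sigma:=\cC_{\Gamma^-}-\cC_{\Gamma^+}$, where $\Gamma^\pm$ lie in the upper and lower components of $\Sigma$. When $w\in\Sigma$, we choose the lines so that $w$ is not between them. Taking $\Phi^-$ between the lines and $\Phi$ outside, we find
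\begin{equation}\label{simple}
\sigma=\cC_\Sigma\Phi(\cB^-s),\qquad\omega=\cC_\Sigma\Phi(\cB^-w)\qquad\text{on }\Sigma.
\end{equation}
By Lemmas \ref{subst} and \ref{flow} and induction on the power of $X$, the maps $\Phi$ and $\Phi^\pm$ preserve power series in $u^2$.

In setting (I) we also use the jump $E(P)$. It commutes with $p$, so $\Pi:=\Phi^+(p)=\Phi^-(p)$ has no jump. Since $p\star w-w\star p=-3u$,
\[
\omega^+-\omega^-=\frac3{2\pi i}\rho,\qquad\rho:=f_\star(\Pi),\qquad f(p):=\sum_{k\ge1}\frac{\pi u\,e^{kp}}{\sin(\pi ku)}.
\]
Note that $f=\frac{\pi u\partial_p}{\sin(\pi u\partial_p)}f_0$ with $f_0(p):=-\log(1-e^p)$. We apply Liouville's theorem twice, with an additional jump on $\R$. First take $\omega^\pm$ inside and $\omega$ outside. Then take $\Pi-p+tw\omega^\pm$ inside and $\sigma-\frac t2\omega\star\omega$ outside. On the two components of $\Sigma$, the differences between inside and outside are
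\[
\fm_1:=\Phi(\cB^\pm w),\qquad\fm_2:=\Phi(\cB^\pm p)+tw\,\fm_1+\Phi(\psi)-\psi.
\]
Put
\[
x:=w\sqrt{t/2},\qquad\gamma:=\frac{3\sqrt t}{2\sqrt2\,\pi},\qquad\mathfrak b(\xi):=\frac\xi{e^\xi-1},\qquad\Sigma_0:=\{|\im w|<L\}.
\]
With all integrals taken over real $w$, we obtain
\begin{align}
\omega&=\frac3{2\pi i}\cC_\R\rho+\cC_\Sigma\fm_1&&\text{on }\Sigma,\label{e1}\\
\sigma&=\frac t2\omega\star\omega+\frac3{2\pi i}\cC_\R(tw\rho)+\cC_\Sigma\fm_2&&\text{on }\Sigma,\label{e2}\\
\Pi&=p-\frac\gamma\pi\int\mathfrak b\big(\sqrt{2t}(x-x')\big)\rho(x')dx'+\cC_\Sigma\fm_2-tw\,\cC_\Sigma\fm_1&&\text{on }\Sigma_0,\label{e3}\\
U&=-\frac\gamma\pi\int\rho\,dx+(\cC_\Sigma\fm_1)(-\infty).&&\label{e4}
\end{align}
Both \eqref{simple} and \eqref{e1}--\eqref{e3} determine the coefficients of $X$ recursively. The analytic solutions constructed below are holomorphic at $X=0$, so they are the sums of our formal series.

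\section{Asymptotic behavior of the function $U$}
A subscript $g$ denotes the coefficient of $u^{2g}$. Whenever we use Cauchy's estimates, we tacitly shrink the domains a little, by a total amount that is small independently of $g$.

\subsection{Bounds near the dominant pole}
We work in setting (I) with $|v|<1$. For holomorphic functions on the respective strips, let
\[
\|\Pi\|:=\sup_{\Sigma_0}\frac{|\Pi|}{1+|x|},\qquad\|(\sigma,\omega)\|:=\sup_\Sigma\Big(\frac{|\sigma|}{1+|x|}+\big(1+e^{t_0\re w/2}\big)|\omega|\Big),
\]
and give triples the norm $\|\Pi\|+t_0\|(\sigma,\omega)\|$. By Lemma \ref{flow} and the bound for $\psi$, all terms involving $\fm_1$ or $\fm_2$ carry a factor $O(e^{-L})$ in these norms.

Fix small constants $\delta_1,\delta_2>0$, with $\delta_2$ much smaller than $\delta_1$. Let $\cD_1$ consist of $0$ and the points $e^V$ with $\re V<\delta_2$ and $\operatorname{dist}(V,2\pi i\Z)>\delta_1$. Let $\cD$ be the surface obtained by gluing the disc $|\xi|^2<4\delta_1$ to $\cD_1$ by $\xi=\sqrt{-V}$. If $\|\chi\|$ is small, then $-x^2+\chi$ has a unique critical point $x_\chi$ near $0$. Let $\phi_\chi$ be $-x^2+\chi$ minus its value at that point.

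\begin{lemma}\label{pinch}
Let $\mathfrak g$ be holomorphic on $\Sigma_0$ with $|\mathfrak g|\le e^{|x|}$. The integral
\[
\int f_0^{(k)}(V+\phi_\chi)\,(x-x_\chi)^j\,\mathfrak g\,dx
\]
is bounded and holomorphic in $(e^V,\chi)$ on $\cD_1$, and it continues meromorphically to $\cD$. For $k=0$ it stays bounded and holomorphic. For $0\le j\le2k-2$ it equals
\[
\xi^{1+j-2k}\bigg((k-1)!\,\mathfrak g(x_\chi)\int_\R\frac{x^jdx}{(1+x^2)^k}+O\big(|\xi|+\|\chi\|\big)\bigg)
\]
on the disc. The bracket is holomorphic, and at $\xi=0$ it depends on $\mathfrak g$ only through $\mathfrak g(x_\chi)$.
\end{lemma}
\begin{proof}
On $\cD_1$ the argument of $f_0$ stays away from $[0,\infty)+2\pi i\Z$. On the disc, write $\phi_\chi=-\tilde x^2$ near $x_\chi$, where $\tilde x=(x-x_\chi)(1+O(\|\chi\|))$. The only singularities of the integrand in $\Sigma_0$ are at $\tilde x=\pm i\xi$. For $k\ge1$ move the contour to $\im w=L/2$. The new integral is bounded and holomorphic in $\xi$. In the residue at $\tilde x=i\xi$, rescale $\tilde x$ by $\xi$ and use $f_0^{(k)}(p)=(k-1)!(-p)^{-k}(1+O(p))$. This gives the formula. For $k=0$ integrate by parts first; the residue is then a value of a primitive of $(x-x_\chi)^j\mathfrak g$.
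\end{proof}

We first solve the equations at order $u^0$.

\begin{proposition}\label{genus0}
The functions $s$, $\Pi_0=V+\phi_\chi$, $\sigma_0$, $\omega_0$, and $U_0$ continue to $\cD$, with
\begin{gather*}
\|\chi\|=O(t),\qquad\|(\sigma_0,\omega_0)\|=O(1),\\
s=V-U_0+O(t),\qquad U_0=-\frac\gamma{\sqrt\pi}\operatorname{Li}_{3/2}(e^V)+O(t^{3/2}).
\end{gather*}
Their $v$-derivatives are $O(e^{-L/2})$.
\end{proposition}
\begin{proof}
We regard $V$ as given and $(\chi,s,\sigma_0,\omega_0)$ as unknown. Write \eqref{e3} as $\Pi_0=s-x^2+\Xi$, with $\rho_0=f_0(V+\phi_\chi)$. It becomes
\[
\chi=\Xi-\Xi(0),\qquad s=V-\Xi(0)+x_\chi^2-\chi(x_\chi).
\]
The kernel satisfies
\begin{equation}\label{kernel}
\mathfrak b\big(\sqrt{2t}(x-x')\big)=1+O\big(\sqrt t\,(1+|x|)(1+|x'|)\big).
\end{equation}
Let $\chi$, $s-V$, and $\sigma_0$ range over small fixed balls and $\omega_0$ over a large fixed ball. By Lemma \ref{pinch}, the right sides of the equations for these four unknowns are holomorphic and of sizes $O(t)$, $O(\sqrt t)$, $O(\sqrt t)$, and $O(1)$. They depend on $(\sigma_0,\omega_0)$ only through $t\omega_0^2/2$ in \eqref{e2} and through exponentially small terms. So they define a contraction for the norm $\|\chi\|+|s|+t_0\|(\sigma_0,\omega_0)\|$. The estimates follow from $\int f_0(V-x^2)dx=\sqrt\pi\operatorname{Li}_{3/2}(e^V)$. The variable $v$ enters only through $\psi$, $\fm_1$, and $\fm_2$.
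\end{proof}

On $\cD_1$ we may use $X$ as a coordinate, because $s-V=O(\sqrt t)$. On the disc, $\operatorname{Li}_{3/2}(e^{-\xi^2})$ is holomorphic with derivative $-2\sqrt\pi+O(\xi)$. Therefore
\[
\frac{ds}{d\xi}=-2(\xi+\gamma)+O\big(|\gamma\xi|+|t|\big),\qquad\frac{d^2s}{d\xi^2}=-2+O(\sqrt t).
\]
So $s$ has a unique critical point $\xi_*=-\gamma+O(t)$, with critical value $s_*=O(\sqrt t)$. We use the coordinate
\[
\zeta:=\sqrt{s_*-s}=(\xi-\xi_*)\big(1+O(\sqrt t)\big),
\]
in which
\begin{equation}\label{U0}
U_0=U_0\big|_{\zeta=0}+2\gamma\kappa_0\zeta+O(\gamma\zeta^2),\qquad\kappa_0=1+O(\sqrt t).
\end{equation}
Thus $s_*$ is a branch point of $U_0$. It follows that $s_*$ is independent of $v$ and real for real $t$. Like all objects constructed here, it is holomorphic in $t$.

For $g\ge1$ put $\widetilde U_g:=2\gamma^2(2\pi i/\gamma^2)^{2g}\cY_g$, evaluated at $\sqrt z=\zeta/\gamma$.

\begin{proposition}\label{higher}
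For $g\ge1$, the function $U_g$ continues meromorphically to $\cD$, with poles at most at $\zeta=0$ and $\xi=0$.
\begin{enumerate}
\item We have $U_g=O(\gamma)$ on $\cD_1$. On the part of the disc where $|\zeta|,|\zeta-\gamma|\ge|\gamma|/2$, we have $U_g=\widetilde U_g+O(\gamma\zeta^{2-4g})$.
\item The pole at $\zeta=0$ has order $5g-1$. Its leading coefficient is $\kappa_0\kappa^g$ times that of $\widetilde U_g$, where $\kappa=1+O(\sqrt t)$ does not depend on $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The linear equation.} Let $\Upsilon_g:=(\Pi_g,\sigma_g,\omega_g)$ and $\mathbf 1:=(1,0,0)$. At order $u^{2g}$, equations \eqref{e1}--\eqref{e3} read $(1+\mathcal K)\Upsilon_g=\mathcal F_g$. Here $1+\mathcal K$ is the linearization of the equations of order $u^0$ at fixed $s$, and $\mathcal F_g$ involves only lower orders. On $\cD_1$ we have $\mathcal K=O(\sqrt t)$. By induction all $\Upsilon_g$ are bounded there, and \eqref{e3} and \eqref{e4} give $\Pi_g,U_g=O(\gamma)$.

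On the disc, Lemma \ref{pinch} with $k=1$ gives $\mathcal K=\frac\gamma\xi\mathcal R+O(\sqrt t)$. The error is holomorphic, and $\mathcal R$ is an operator of rank one with $\mathcal R\Upsilon=\Pi(x_\chi)(\mathbf 1+O(\sqrt t))$. Inverting this rank one perturbation, we get
\begin{equation}\label{inverse}
(1+\mathcal K)^{-1}=1+O(\sqrt t)-\frac{\gamma\,(\mathcal R+O(\sqrt t))}{\xi+\gamma+O(t)},
\end{equation}
with holomorphic errors and a numerator of rank one. So the inverse has a single pole, which is simple. Since $ds/d\zeta=0$ at $\zeta=0$, the nonzero vector $e:=\partial_\zeta\Upsilon_0|_{\zeta=0}$ lies in the kernel of $1+\mathcal K$. Hence the pole is at $\zeta=0$, and its residue has image $\mathbb Ce$. The meromorphic continuation follows by induction.

\emph{Proof of (1).} In the stated region $|\xi|\asymp|\zeta|\gg|\gamma|$, $\xi=(\zeta-\gamma)(1+O(\sqrt t))$, and $\widetilde U_g=O(\gamma\zeta^{1-4g})$. We prove the claim by induction on $g$, together with
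\begin{equation}\label{induct}
\|\Pi_g-U_g\|=O(t\zeta^{1-4g}),\qquad\|(\sigma_g,\omega_g)\|=O(\zeta^{1-4g}).
\end{equation}
Put $\widetilde\Pi_0:=-(\zeta-\gamma)^2-x^2$ and $\widetilde\Pi_i:=\widetilde U_i$ for $i\ge1$. By Cauchy's estimates, each $\partial_s=-\frac1{2\zeta}\partial_\zeta$ costs a factor $O(\zeta^{-2})$. Moreover $D=\partial_v-2\pi\gamma\partial_x$. Proposition \ref{genus0} and the induction hypothesis therefore give
\[
\partial_s^\alpha D^{\alpha'}\Pi_i=\partial_s^\alpha D^{\alpha'}\widetilde\Pi_i+O(\zeta^{3-4i-2\alpha})\qquad(i<g,\ i+\alpha+\alpha'\ge1).
\]
The main term is independent of $x$ and is $O(\zeta^{2-4i-2\alpha})$, with the single exception $D\widetilde\Pi_0=4\pi\gamma(x-x_\chi)+O(\zeta^3)$.

By Lemma \ref{subst}, $\rho_g$ is a linear combination of terms
\[
f_0^{(m+2j)}(\Pi_0)\prod_{i=1}^m\partial_s^{\alpha_i}D^{\alpha_i'}\Pi_{g_i},
\]
where $g_i+\alpha_i+\alpha_i'\ge1$, $\sum\alpha_i=\sum\alpha_i'=2h$, and $h+j+\sum g_i=g$. If $m\ge1$, then at most $m-1$ factors equal $D\Pi_0$, because $\sum\alpha_i=\sum\alpha_i'$. So Lemma \ref{pinch} applies, and each factor $x-x_\chi$ counts as $O(\zeta)$. Apart from the linear term $f_0'(\Pi_0)\Pi_g$, the integral of each term against $\mathfrak g$ is thus of size
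\[
\zeta^{1-2(m+2j)}\prod_i\zeta^{2-4g_i-2\alpha_i}=\zeta^{1-4g}.
\]
Up to $O(\zeta^{2-4g})$, it equals $\mathfrak g(x_\chi)$ times the integral obtained on replacing $\Pi$ by $\widetilde\Pi$ and $f_0(p)$ by $-\log(-p)$. The other contributions to $\mathcal F_g$ are $O(t\zeta^{1-4g})$ in the norm on triples.

Now substitute
\[
s=s_*+\gamma^2(\tilde s-1),\qquad x=\gamma\tilde x,\qquad u=\frac{\gamma^2\ve}{2\pi i}.
\]
Then $\tilde s\star\tilde x-\tilde x\star\tilde s=i\ve$ and $\widetilde\Pi=-\gamma^2(\tilde x^2+Q)$. With $f_0$ replaced as above, $f(p)$ becomes $-\mathfrak f(-p/\gamma^2)$ plus a constant. So Lemma \ref{model} says that $\widetilde\Pi$ solves the resulting equation exactly at every order $g\ge1$. This means that
\[
\mathcal F_g=\Big(1+\frac\gamma{\zeta-\gamma}\Big)\widetilde U_g\mathbf 1+O(\gamma\zeta^{2-4g}).
\]
By \eqref{inverse}, $\Upsilon_g=\widetilde U_g\mathbf 1+O(\gamma\zeta^{2-4g})$. The linear term of $\rho_g$ now obeys the same bound as the others. Inserting this in \eqref{e1}--\eqref{e4} and using \eqref{kernel} gives \eqref{induct}, and with it the estimate for $U_g$.

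\emph{Proof of (2).} Fix $t$, and assume that $\Upsilon_i$ has a pole of order at most $5i-1$ for $1\le i<g$. By Lemma \ref{subst}, each term of $\mathcal F_g$ is a multilinear map, holomorphic at $\zeta=0$, applied to $m$ factors $\partial_s^{\alpha_i}D^{\alpha_i'}\Upsilon_{g_i}$ with $g_i+\alpha_i\ge1$. Here $\sum\alpha_i\le2h$ and $h+j+\sum g_i=g$, where $u^{2j}$ comes from the explicit dependence of the equations on $u$. If $m\ge1$, the order of the pole is at most
\[
\sum_i(5g_i+2\alpha_i-1)\le5g-h-5j-m.
\]
The case $(h,j,m)=(0,0,1)$ is the linear term, which is not part of $\mathcal F_g$. So the order is at most $5g-2$. Equality can occur only for $(h,j,m)=(0,0,2)$, and for $(1,0,1)$ with $\alpha_1=2$. By \eqref{inverse},
\[
\Upsilon_g=C_g\zeta^{1-5g}e+O(\zeta^{2-5g})
\]
for a scalar $C_g$. By \eqref{e4} and \eqref{U0}, the leading coefficient of $U_g$ is $2\gamma\kappa_0C_g$. In particular $C_g$ is independent of $v$. Put $C_0:=1$.

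Let $e^*\ne0$ be a functional that annihilates the image of $1+\mathcal K$ at $\zeta=0$. Let $\mathcal Q$ be the second derivative of the equations of order $u^0$ in the direction $e$. Then $e^*(1+\mathcal K)e=\zeta\,e^*\mathcal Q+O(\zeta^2)$, and $e^*\mathcal Q\ne0$ because the pole in \eqref{inverse} is simple. Apply $e^*$ to the equation for $\Upsilon_g$ and compare the coefficients of $\zeta^{2-5g}$. Since $\partial_s^2\zeta^{6-5g}=\frac14(5g-4)(5g-6)\zeta^{2-5g}$, we obtain
\[
2C_g+\sum_{i=1}^{g-1}C_iC_{g-i}=C\,(5g-4)(5g-6)\,C_{g-1},
\]
with $C$ independent of $g$. Hence $C_g$ is a universal multiple of $C_1^g$. By \eqref{Y}, the leading coefficients $\widetilde C_g$ of $\widetilde U_g/(2\gamma)$ satisfy a recursion of the same form. So $C_g=\kappa^g\widetilde C_g$ with $\kappa:=C_1/\widetilde C_1$. Finally, (1) and Cauchy's formula on $|\zeta|=|\gamma|/2$ give $\kappa=1+O(\sqrt t)$.
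\end{proof}

\subsection{Bounds away from the dominant pole}
\begin{proposition}\label{far}
There are constants $K_g'$ and an absolute $c>0$ such that, for $t_0/10\le|\im t|\le\pi$ and all $r\ge1$,
\[
F_{g,r}(t)\ll t_0^{-K_g'}\exp\Big(\frac{\pi^2r}{2t_0}-\frac{cr}{t_0}\Big).
\]
\end{proposition}
\begin{proof}
We use \eqref{simple} in setting (II), with the supremum norm, $|v-v_0|\le L/4$, and $|X|\le X_0/2$. On functions with the Gaussian decay of Lemma \ref{flow}, the norm of $\cC_\Sigma$ is at most a power of $1/t_0$. For a large absolute $K$, the equation of order $u^0$ is therefore a contraction on the ball of radius $L/10$. At each higher order we have the linearization of this equation, with a source bounded by a power of $1/t_0$. Hence $U_g=\omega_g(-\infty)$ is bounded by a power of $1/t_0$ on $|X|\le X_0/4$. By \eqref{nuU} and Cauchy's estimate,
\[
F_{g,r}(t)\ll t_0^{-K_g'}\big(4t_0^{-K}|\eta|^{-3}\big)^r.
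\]
In the given range, $|\eta|^{-1}\ll\exp\big((\frac{\pi^2}6-c')/t_0\big)$ for an absolute $c'>0$, by \cite[Lemma 3.5]{BD}.
\end{proof}

\section{The Circle Method}
By Cauchy's Theorem and \eqref{nuU},
\begin{equation}\label{cauchy}
\nu_g(r,n)=\frac1{2\pi i}\int_{t_0-\pi i}^{t_0+\pi i}F_{g,r}(t)e^{(n-\frac r8)t}dt.
\end{equation}
The main arc is $|\im t|\le t_0/10$. Put $\Lambda(t):=\frac{\pi^2}{2t}-\frac t8-s_*(t)$. Since $s_*=O(\sqrt t)$ on a larger sector, $\Lambda''(t)=\pi^2t^{-3}(1+O(t^{3/2}))$. On the main arc we thus have
\begin{equation}\label{concave}
\re\Lambda(t)\le\Lambda(t_0)-(\im t)^2/t_0^3.
\end{equation}

\subsection{Approximating the main term}
\begin{proposition}\label{coeff}
Let $\lambda_t:=\frac3\pi\sqrt{rt}$. Uniformly on the main arc, as $r/t_0\to\infty$,
\[
F_{g,r}(t)=\kappa_0\kappa^g\Big(\frac t{2\pi}\Big)^{\frac32}\frac{e^{r(\Lambda(t)+t/8)}}{r^{5/2}}\Big(\frac{\pi r}t\Big)^{2g}\Big(\mu_g(\lambda_t)+o\big((1+|\lambda_t|)^g\big)\Big).
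\]
With $O$ in place of $o$, this holds for all $r\ge1$.
\end{proposition}
\begin{proof}
Assume for the moment that $U_g$ has no pole at $\xi=0$, which we know for $g=0$. For $g\ge1$ we apply the maximum principle to $\zeta^{5g-1}(U_g-\widetilde U_g)$ on $|\zeta|\le2|\gamma|$. With Proposition \ref{higher} this gives, on the whole disc,
\[
U_g=\widetilde U_g+O\big(|\gamma||\zeta|^{1-5g}(|\zeta|+|\gamma|)^{g+1}\big).
\]
By \eqref{U0} the same holds for $g=0$, with $\widetilde U_0:=U_0|_{\zeta=0}+2\gamma\zeta$.

We extract the coefficient of $X^r$ as in \cite{FO}. The contour is the circle $|X|=e^{\delta_2/2}$, on which $U_g=O(\gamma)$, joined to a Hankel loop at distance $\asymp1/r$ from the ray $s_*+[0,\infty)$. A power $\zeta^{-2\alpha}$ contributes $e^{-rs_*}r^{\alpha-1}/\Gamma(\alpha)$, up to an exponentially small error. By Lemma \ref{excursion} and $\sqrt{8\gamma^2r}=\lambda_t$, we obtain
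\[
\operatorname{coeff}_{X^r}U_g=-\frac{\gamma\,e^{-rs_*}(\pi r)^{2g}}{\sqrt\pi\,r^{3/2}}\Big(\mu_g(\lambda_t)+O\big((r^{-\frac12}+|\gamma|)(1+|\lambda_t|)^g\big)\Big).
\]
By \eqref{nuU}, this proves the uniform bound. It also proves the asymptotic formula if $r\to\infty$ and $t_0\to0$.

Two cases remain. If $r\to\infty$ and $t_0$ is bounded below, only the leading singular term at $\zeta=0$ matters, and we use Proposition \ref{higher} (2) or \eqref{U0}. If $r$ is bounded, then $t\to0$. For $|X|\le\frac12$ we then have $\Pi=s-x^2+O(\sqrt t)$ and $D\Pi=O(\sqrt t)$ at each order in $u$. So \eqref{e4} gives
\[
\frac U\gamma\longrightarrow-\frac1\pi\int f(s-x^2)dx=-\frac1{\sqrt\pi}\sum_{r\ge1}\frac{\pi ru}{\sin(\pi ru)}\frac{X^r}{r^{3/2}},
\]
which is the claim, since $\lambda_t\to0$.

It remains to exclude a pole at $\xi=0$. Here we use that Betti numbers are nonnegative. Fix $t_0$. The case $g=0$, together with \eqref{cauchy}, \eqref{concave}, and Proposition \ref{far}, gives $\nu_0(r,n)\ll_{t_0}e^{r\Lambda(t_0)+nt_0}$ for all $r$ and $n$. By \eqref{nu},
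\[
\nu_0(r,n)=\Omega_{r,n}(1)+\sum_{k\ge2}\pm k^{-2}\,\Omega_{r/k,n/k}(1).
\]
As $\Lambda(t_0)>0$ and $\sum_{k\ge2}k^{-2}<1$, induction gives the same bound for $\Omega_{r,n}(1)$. Since $b_j\ge0$ and $d\le2rn$, it follows that
\[
\nu_g(r,n)\ll_{t_0}(r(n+1))^{2g}e^{r\Lambda(t_0)+nt_0}.
\]
Insert this in \eqref{nuU} for real $t>t_0$ and let $t_0\uparrow t$. We see that $U_g$ converges for $\re s<s_*(t)$. The point $\xi=0$ has $\zeta=\gamma+O(t)$, so it lies in this domain of convergence. The polar part at $\xi=0$ thus vanishes for real $t$, and by holomorphy for all $t$.
\end{proof}

\subsection{The error arc and the end of the proof}
\begin{proof}[Proof of Theorem \ref{moments}]
If $\Delta_0$ is large, then for $\Delta\ge\Delta_0$ there is a unique small $t_0>0$ with $\Lambda'(t_0)=-\Delta$. It satisfies $t_0\sim\pi/\sqrt{2\Delta}$ as $\Delta\to\infty$, and $r/t_0\asymp\sqrt d$. We take $\kappa=\kappa(t_0)$, which is real and close to $1$.

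By \eqref{concave} and Proposition \ref{coeff}, the integral over the main arc is concentrated where $\im t=O(t_0\sqrt{t_0/r})$. Since $\mu_g(\lambda)\asymp(1+\lambda)^g$ for $\lambda\ge0$, the saddle point method shows that this integral is asymptotic to
\begin{equation}\label{final}
\kappa_0(t_0)\Big(\frac{t_0}{2\pi}\Big)^{\frac32}\frac{e^{r(\Lambda(t_0)+\Delta t_0)}}{r^3\sqrt{2\pi\Lambda''(t_0)}}\cdot\kappa^g\Big(\frac{\pi r}{t_0}\Big)^{2g}\mu_g(\lambda_{t_0}).
\end{equation}
By Proposition \ref{far}, the error arc is smaller by a factor $O(d^{O(1)}e^{-cr/(2t_0)})$. So $\nu_g(r,n)$ is asymptotic to \eqref{final}.

Now apply M\"obius inversion to \eqref{nu}. The pairs $(r/k,n/k)$ have the same $\Delta$, hence the same $t_0$. For $k\ge2$ the exponent $r(\Lambda(t_0)+\Delta t_0)\asymp\sqrt d$ is at least halved, so these terms are negligible. Multiplication by $2\sinh(\hbar/2)/\hbar$ only adds multiples of the $\nu_i$ with $i<g$, which are $o(\nu_g)$. Thus
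\[
\frac1{(2g)!}\sum_mb_{d+2m}m^{2g}\sim\nu_g(r,n).
\]
Dividing by the case $g=0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The odd moments of $J$ vanish by Poincar\'e duality. If $\lambda<\infty$, then $r^2\ll\Delta$, and so $\Delta\to\infty$. Hence $\kappa\to1$, $\pi r/t_0\sim\sqrt d$, and $\lambda_{t_0}\to\lambda$. Theorem \ref{moments} and the method of moments give (1).

If $\lambda=\infty$, then $\lambda_{t_0}\to\infty$. The leading coefficient of $\mu_g$ gives
\[
\E J^{2g}\sim\Big(\frac{\kappa\pi^2r^2\lambda_{t_0}}{3t_0^2}\Big)^g\,\E\mathcal S^{2g}.
\]
This is (2), with $c(\Delta):=\sqrt{\pi\kappa}\,t_0^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $n/r^3\to\infty$, then $J/\sqrt d\to Z_0$. The odd Betti numbers vanish, and by the hard Lefschetz theorem for intersection cohomology the even ones $b_{d+2m}$ are nonincreasing in $|m|$. For $|m|>\delta\sqrt d$, each of them therefore lies between the averages over the two adjacent intervals of length $\delta\sqrt d$. Letting $d\to\infty$ and then $\delta\to0$ gives the formula.

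Conversely, the formula implies $J/\sqrt d\to Z_0$. If $n/r^3$ does not tend to infinity, then Theorem \ref{main} applies to a subsequence with $\lambda>0$. For $\lambda<\infty$ the limit $Z_\lambda$ has larger variance than $Z_0$. For $\lambda=\infty$ the sequence $J/\sqrt d$ is not tight. Both cases give a contradiction.
\end{proof}

\end{document}
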